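\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bTheta}{\mathbf{\Theta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
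\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Randomized greedy algorithms for model reduction:\\
selection from a single sketch of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of a random sketch needed for the greedy selection of $r$ basis vectors among $m$ snapshots. The selected vectors depend on the sketch, and the usual remedy, a union bound over all outcomes, requires of the order of $r\log(em/r)$ rows. We show that $r+\mathcal{O}(\log m)$ Gaussian rows suffice if each pivot is drawn with probability proportional to a large power of its sketched residual norm. The resulting procedure is a weak greedy algorithm, so it inherits the convergence rates of the Kolmogorov widths, and it estimates the errors of all snapshots at all iterations. No oblivious sketch and no selection rule can use fewer than $r+\Omega(\log m)$ rows. If the sketch is updated after each pivot, as in randomized QR factorization with column pivoting, then $\mathcal{O}(\log^2 m)$ rows suffice for any number of iterations. In this setting the randomization of the pivots cannot be dropped: the standard rule can lose a factor polynomial in $m$, which disproves a published reliability theorem. Finally, for the residual-based greedy algorithm with sketched Galerkin projections, we reduce the sketch size to $\mathcal{O}(r+\sqrt r\log m)$.

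\medskip
\noindent\textit{Keywords---} model reduction, reduced basis, weak greedy algorithm, random sketching, column pivoting, adaptivity
\end{abstract}

\section{Introduction}

The greedy algorithm is the standard way of generating a reduced basis (RB) for a parameter-dependent equation. Each iteration enriches the basis with a snapshot that is poorly approximated by the current space. If the error of the selected snapshot is always at least a fixed fraction of the largest error, then the algorithm is called weak greedy, and its error decays at the rate of the Kolmogorov widths \cite{binev,dpw}. In numerical linear algebra the same procedure is QR factorization with column pivoting. Both communities accelerate it by taking the decisions on a small random sketch of the data \cite{bn1,bn2,duersch,hqrrp,dong}.

In this paper we study how large this sketch has to be. The guarantees of random sketching concern vectors chosen independently of the sketch, and they can fail for adaptively chosen ones \cite{hardt}. A greedy algorithm is adaptive, since every residual depends on all the previous decisions. Balabanov and Nouy \cite[Proposition 5.1]{bn1} deal with this by a union bound over all spaces spanned by $r$ of the $m$ snapshots, which requires of the order of $r\log(em/r)$ Gaussian rows. The same device is used in \cite{altschuler}. Alternatively one can embed the span of all the data \cite{cqrrpt}, but then the sketch size is at least the rank. Volumes are preserved by $\mathcal{O}(r+\log m)$ rows up to a factor $C^r$ \cite{magen}, which does not control a single residual within a constant.

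Much smaller sketches are used in practice. Duersch and Gu \cite{duersch} noted that pivot decisions bias the sketch. Xiao, Gu and Langou \cite[Theorem 2]{xgl} asserted that logarithmic oversampling nevertheless gives a weak greedy algorithm, by an argument that treats the sketch as Gaussian conditionally on the pivots. We show below that this statement is false. The lack of guarantees for pivoting on a sketch is pointed out in \cite{epperly}, and the recent analysis \cite{divan} explicitly leaves out blocking and recycled sketches.

Our remedy is to draw the pivot at random, with probability proportional to a power of its sketched residual norm. Such rules are known for exact residuals \cite{rpchol} and are instances of the exponential mechanism \cite{mcsherry}. It is also known that noisy decisions allow $r$ adaptive uses of a sample or a sketch at a cost proportional to $\sqrt r$ \cite{bassily,hassidim,feng}. Our main finding is that for pivoting this polynomial cost of adaptivity disappears.

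Section~\ref{sec:setting} fixes the notation and describes the algorithm. Section~\ref{sec:pivot} contains the results on selection among given snapshots, and Section~\ref{sec:residual} treats the residual-based algorithm. Open questions are listed in Section~\ref{sec:conclusions}. All proofs are collected in the Appendix.

\subsection{Main contributions}

In this summary the accuracy and the probability of failure are fixed.

\subsubsection*{A sketch of optimal size}
One Gaussian sketch with $r+\mathcal{O}(\log m)$ rows, and no further access to the snapshots, yields $r$ weak greedy iterations together with estimates of all the errors (Theorem~\ref{thm:single} and Corollary~\ref{cor:greedy}). This is the size that would be needed if the basis were known in advance. It is optimal among all oblivious sketches and all selection rules (Proposition~\ref{prop:lower}). In a distributed or streaming environment, the selection therefore needs only $r+\mathcal{O}(\log m)$ numbers per snapshot.

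\subsubsection*{Recycled sketches}
If the sketch is updated after each pivot, then $\mathcal{O}(\log^2m)$ rows give a weak greedy algorithm for any number of iterations. If it is updated after each block of $b$ pivots, then $b+\mathcal{O}(\log^2m)$ rows give the weak greedy property in geometric mean (Theorem~\ref{thm:recycled} and Corollary~\ref{cor:greedy}). With the standard rule and $b=1$, a pivot can be smaller than the largest residual by a factor of order $m^{1/7}$, even with about $m^{1/7}$ rows (Proposition~\ref{prop:argmax}).

\subsubsection*{Residual-based selection}
When the snapshots are not available and the selection uses residuals of reduced solutions, $\mathcal{O}(r+\sqrt r\log m)$ rows give the guarantees of \cite{bn1} (Corollary~\ref{cor:rb}). The constant depends on the operator in the same way as in \cite{bn1}. The bound is $\mathcal{O}(r)$ for all training sets of cardinality up to $e^{\sqrt r}$.

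\section{Greedy algorithms and random sketching}\label{sec:setting}

We work in $\R^n$ with the Euclidean inner product and in exact arithmetic. An inner product with matrix $\mathbf{Q}^\T\mathbf{Q}$ is covered by replacing each vector $\bx$ with $\mathbf{Q}\bx$, as in \cite{bn1}. The orthogonal projector on a subspace $V$ is denoted by $\bP_V$. Logarithms are natural, and $C$ denotes an absolute constant.

\subsection{Weak greedy algorithm}

Let $\bx_1,\dots,\bx_m\in\R^n$ be the snapshots, let $X$ be their span, and let $1\le r<m$. For a sequence of indices $S=(s_1,\dots,s_\ell)$ we write $S_i:=(s_1,\dots,s_i)$ and
\[
V_S:=\spn\{\bx_{s_1},\dots,\bx_{s_\ell}\},\qquad
\rho_S(j):=\dist(\bx_j,V_S),\qquad J_S:=\{j:\rho_S(j)>0\}.
\]
For $j\in J_S$, the unit residual is $\be_{S,j}:=(\bx_j-\bP_{V_S}\bx_j)/\rho_S(j)$. We call $S$ \emph{admissible} if $s_{i+1}\in J_{S_i}$ for all $i<\ell$. The vectors $\be_{S_i,s_{i+1}}$ then form an orthonormal basis of $V_S$.

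\begin{definition}
The quality of the $i$-th pivot is $\gamma_i:=\rho_{S_{i-1}}(s_i)/\max_j\rho_{S_{i-1}}(j)$. The sequence $S$ is $\gamma$-weak greedy if $\gamma_i\ge\gamma$ for all $i$.
\end{definition}

Suppose that the snapshots lie in the unit ball and that their Kolmogorov widths satisfy $d_i\le C_0i^{-\alpha}$ for all $i\ge1$, with $C_0\ge1$. By \cite[Corollary 3.3]{dpw}, a $\gamma$-weak greedy sequence satisfies
\begin{equation}\label{eq:rate}
\max_j\rho_{S_i}(j)\le 2^{5\alpha+1}\gamma^{-2}C_0\,i^{-\alpha}.
\end{equation}
The same reference covers exponential rates.

\subsection{Sketched residuals}

Let $\bTheta\in\R^{k\times n}$ have independent $\mathcal N(0,1)$ entries, and denote its law by $\G$. Fix a block size $b\ge1$. For an admissible $S$ of length $i$, put $i_0:=b\lfloor i/b\rfloor$. Let $\bN_S$ be the orthogonal projector in $\R^k$ on the orthogonal complement of $\bTheta(V_S\cap V_{S_{i_0}}^\perp)$. Almost surely its rank is $\nu_i:=k-(i-i_0)$. We define the \emph{oversampling} $p$, assumed positive, and the \emph{sketched residual norms} by
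\[
p:=\min_{i\le r}\nu_i=k-\min(r,b-1),\qquad
D_S(j):=\|\bN_S\bTheta(\bx_j-\bP_{V_S}\bx_j)\|.
\]
These are the column norms used by the blocked algorithms of \cite{duersch,hqrrp,xgl}. Those algorithms run $b$ steps of pivoted QR on the sketch, and then update it to the sketch of the exact residuals without drawing new random rows. There are two extreme cases.
\begin{itemize}
\item If $b>r$, then $D_S(j)=\dist(\bTheta\bx_j,\bTheta V_S)$ and $p=k-r$. Only the vectors $\bTheta\bx_j$ are used.
\item If $b=1$, then $D_S(j)=\|\bTheta(\bx_j-\bP_{V_S}\bx_j)\|$ and $p=k$.
\end{itemize}
For a \emph{fixed} $S$ of length $i$ and $j\in J_S$, the ratio $D_S(j)^2/\rho_S(j)^2$ has the distribution $\chi^2_{\nu_i}$.

\subsection{Randomized pivot rule}

\begin{definition}[Soft pivoting]\label{def:soft}
Let $q\ge2$. Starting from the empty sequence, repeat the following step $r$ times. Given $\bTheta$ and the current sequence $S$, append the index $j$ with probability
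\[
\frac{D_S(j)^q}{\sum_{l}D_S(l)^q}.
\]
Stop earlier if all $D_S(l)$ vanish.
\end{definition}

Equivalently, one maximizes $D_S(j)E_j^{-1/q}$, where the $E_j$ are independent standard exponential variables, drawn anew at each step. The cost is thus that of the standard rule, which corresponds to $q=\infty$. For $b>r$ it is $\mathcal{O}(mkr)$ flops once the sketch is available.

Almost surely the output is admissible, and an early stop means that $V_S=X$. All statements below refer to the steps actually performed. Probabilities are taken over $\bTheta$ and the random choices.

\section{Greedy selection from a sketch}\label{sec:pivot}

Let $S$ be the output of soft pivoting and let $0<\eps\le1/2$. We are interested in the inequalities
\begin{align}
D_{S_i}(j)^2&\ge(1-\eps)\,\nu_i\,\rho_{S_i}(j)^2
&&\text{for all } 0\le i\le r,\ 1\le j\le m,\label{eq:low}\\
D_{S_i}(j)^2&\le(1+\eps)\,\nu_i\,\rho_{S_i}(j)^2
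&&\text{for all } 0\le i\le r,\ 1\le j\le m.\label{eq:up}
\end{align}

\subsection{Selection from the sketch alone}

The following theorem is our main result.

\begin{theorem}\label{thm:single}
Let $b>r$. If $p=k-r\ge128\,\eps^{-2}q$, then \eqref{eq:low} and \eqref{eq:up} hold with probability at least $1-2m^2e^{-\eps^2p/8}$.
\end{theorem}

The probability bound has the same form as for a sequence fixed in advance. The reason is that the residual directions of the selected vectors are removed from all later residuals. The remaining part of the sketch is biased only through the candidates that were \emph{not} selected. We bound this bias by the regret of a sequential predictor of the pivots (Lemma~\ref{lem:predict}). The regret is small because every final residual is orthogonal to all the pivots.

The additive form of the sketch size cannot be improved.

\begin{proposition}\label{prop:lower}
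Let $0<\gamma\le1$ and $m-r+1\ge2^{10}$, and let $n$ be sufficiently large in terms of $m$. Consider any random $k\times n$ matrix $\bTheta$, independent of the snapshots, and any randomized rule using only $\bTheta$ and $\bTheta\bx_1,\dots,\bTheta\bx_m$. Suppose that, for every family of snapshots spanning a space of dimension at least $r$, the rule returns a $\gamma$-weak greedy sequence of length $r$ with probability at least $2/3$. Then
\[
k\ge r-1+\tfrac14\gamma^2\log(m-r+1).
\]
\end{proposition}

\subsection{Recycled sketches}

When the sketch is updated, its size need not grow with $r$.

\begin{theorem}\label{thm:recycled}
Let $b\ge1$ and $p\ge64\,\eps^{-1}q\log m$. With probability at least $1-2m^2e^{-\eps^2p/8}$ the following statements hold.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:low} is satisfied.
\item[(b)] If $b=1$, then inequality \eqref{eq:up} is satisfied.
\item[(c)] For every $\ell\le r$,
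$\displaystyle\prod_{i=0}^{\ell-1}\frac{D_{S_i}(s_{i+1})^2}{\nu_i\,\rho_{S_i}(s_{i+1})^2}\le(1+\eps)^\ell$.
\end{enumerate}
\end{theorem}

\subsection{Quality of the pivots}

\begin{corollary}\label{cor:greedy}
Let $0<\delta<1$ and $0<\tau\le1$, and put
\[
L:=\log(3m^2/\delta),\qquad q:=L/\tau,\qquad
\gamma:=e^{-\tau}\sqrt{\frac{1-\eps}{1+\eps}}.
\]
Each of the following conclusions holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] If $b>r$ and $k\ge r+128\,\tau^{-1}\eps^{-2}L$, then $S$ is $\gamma$-weak greedy, and \eqref{eq:low} and \eqref{eq:up} hold.
\item[(b)] If $p\ge\max\{64(\tau\eps)^{-1}L\log m,\ 8\eps^{-2}L\}$, then $(\gamma_1\cdots\gamma_\ell)^{1/\ell}\ge\gamma$ for all $\ell\le r$. If in addition $b=1$, then $S$ is $\gamma$-weak greedy.
\end{enumerate}
\end{corollary}

For $\tau=1$ and $\eps=1/2$, part (a) gives \eqref{eq:rate} with $\gamma>1/5$ from $r+\mathcal{O}(\log(m/\delta))$ rows. We have not tried to optimize the constants.

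\begin{remark}
Part (a) can also be applied block by block, with a new sketch of the exact residuals for each block. This gives a blocked QR factorization in which every pivot is $\gamma$-weak greedy, with $b+\mathcal{O}(\log(m/\delta))$ rows per block.
\end{remark}

\subsection{Failure of the standard rule}

\begin{proposition}\label{prop:argmax}
Let $b=1$, and choose each pivot as a maximizer of $D_S(j)$. For every $k$ there is a family of $m=2k^7+1$ snapshots such that the pivot number $k^7+1$ has quality at most $1/k$, with probability tending to $1$ as $k\to\infty$.
\end{proposition}

For $b=1$, Theorem 2 of \cite{xgl} asserts that $k\ge C\log m$ rows give $\gamma_i\ge1/\sqrt3$ for all $i$ with probability at least $1/2$. Proposition~\ref{prop:argmax} contradicts this. On the same snapshots and with the same sketch size, soft pivoting is weak greedy by Corollary~\ref{cor:greedy}(b).

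\section{Residual-based greedy algorithm}\label{sec:residual}

In the RB method one usually computes only the selected snapshots, and ranks the parameter values by a residual-based error indicator. The orthogonality used above is then lost. We first give a result that does not need it.

\subsection{Embeddings of adaptively chosen subspaces}

Put $\bar\bTheta:=k^{-1/2}\bTheta$. As in \cite{bn1}, we call $\bar\bTheta$ an \emph{$\eps$-embedding} for a subspace $Y$ if
\[
|\langle\bar\bTheta\bx,\bar\bTheta\by\rangle-\langle\bx,\by\rangle|\le\eps\|\bx\|\|\by\|\qquad\text{for all }\bx,\by\in Y.
\]
For each sequence $S$ of length at most $r$, suppose that we are given subspaces $Y_{S,1},\dots,Y_{S,m}$ of dimension at most $d$ and a set $J_S$ of eligible indices, all independent of $\bTheta$. Suppose also that we are given indicators $\Delta_{S,j}(\bTheta)$, $j\in J_S$. We assume that they are positive and satisfy
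\begin{equation}\label{eq:lip}
|\log\Delta_{S,j}(\bTheta)-\log\Delta_{S,j}(\bTheta')|\le K\|\bar\bTheta-\bar\bTheta'\|_F
\end{equation}
whenever $\bar\bTheta$ and $\bar\bTheta'$ are $\eps$-embeddings for $Y_{S,j}$. Starting from the empty sequence, we append $r$ times an index $j\in J_S$ with probability proportional to $\Delta_{S,j}(\bTheta)^q$, and we stop if $J_S$ is empty. The behavior of the algorithm after a failure of the embedding property is irrelevant.

\begin{theorem}\label{thm:adaptive}
If
\[
k\ge C\Big(\eps^{-2}\big(d+\log(m/\delta)\big)+\eps^{-1}qK\sqrt{r\log(2/\delta)}\Big),
\]
then with probability at least $1-\delta$ the matrix $\bar\bTheta$ is an $\eps$-embedding for $Y_{S_i,j}$ for all $i\le r$ and $j\le m$.
\end{theorem}

The factor $\sqrt r$ is the one known from differential privacy \cite{bassily,hassidim}. Here it is obtained for a single Gaussian matrix and for indicators that depend nonlinearly on the whole matrix.

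\subsection{Sketched Galerkin and minimal residual projections}

Consider invertible systems $\bA(\mu)\bu(\mu)=\bb(\mu)$ and training values $\mu^1,\dots,\mu^m$. The dual space is identified with the solution space by the Riesz map. Put $\bx_j:=\bu(\mu^j)$, keep the notation $V_S$ and $J_S$ of Section~\ref{sec:setting}, and let
\[
Y_{S,j}:=V_S+\bA(\mu^j)V_S+\spn\{\bb(\mu^j)\},\qquad \dim Y_{S,j}\le2r+1.
\]
The indicator is the norm $\|\bar\bTheta\bz\|$ of the sketched residual $\bz=\bb(\mu^j)-\bA(\mu^j)\bw$, possibly divided by a stability constant depending on $\mu^j$. For the sketched Galerkin projection \cite{bn1}, $\bw\in V_S$ is defined by $\bar\bTheta\bz\perp\bar\bTheta V_S$. For the sketched minimal residual projection \cite{bn2}, $\bw\in V_S$ minimizes $\|\bar\bTheta\bz\|$.

In the Galerkin case, let $a\ge1$ be such that
\[
\|\bA(\mu^j)\bw\|\le a\,\|\bP_{V_S}\bA(\mu^j)\bw\|\qquad\text{for all }S,\ j\text{ and }\bw\in V_S.
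\]
This is a bound for the coefficient $a_r(\mu)$ of \cite[Proposition 4.2]{bn1}. For coercive problems one can take the largest ratio of the continuity constant to the coercivity constant. In the minimal residual case, put $a:=1$.

\begin{corollary}\label{cor:rb}
Let $q=\log(2m^2/\delta)$ and
\[
k\ge Ca^2\Big(r+\log(m/\delta)\sqrt{r\log(2/\delta)}\Big).
\]
With probability at least $1-\delta$, the matrix $\bar\bTheta$ is a $\frac1{2a}$-embedding for all the spaces $Y_{S_i,j}$, and at every iteration the selected indicator is at least $1/e$ times the largest one.
\end{corollary}

This embedding property is the hypothesis of the quasi-optimality and error estimation results in \cite[Sections 4.1 and 4.2]{bn1}. They therefore apply at every iteration, and the constant of the greedy selection changes by at most a factor $e$. The union bound of \cite{bn1} needs of the order of $a^2r\log(em/r)$ rows for the same embedding property.

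\section{Conclusions and future work}\label{sec:conclusions}

With a randomized pivot rule, a greedy basis can be selected from a sketch that is no larger than the one needed to measure the errors of a given basis. The size $r+\Theta(\log m)$ is optimal. A recycled sketch of polylogarithmic size supports any number of iterations, whereas the standard rule can fail with it.

Several questions are not answered here. Our proofs use the Gaussian distribution, and we have no analogue for sparse or Hadamard-based sketches. We do not know whether the standard rule works with $\mathcal{O}(r+\log m)$ rows when $b>r$. For $1<b\le r$ we control the pivot quality only in geometric mean. Finally, we do not claim that the terms $\log^2m$ and $\sqrt r\log m$ are optimal.

\appendix
\section{Appendix}

We first prove three lemmas. For an admissible $S$ of length $\ell$, the probability that soft pivoting starts with $S$, given $\bTheta$, is
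\[
\pi(S\mid\bTheta)=\prod_{i=0}^{\ell-1}\frac{D_{S_i}(s_{i+1})^q}{Z_i},
\qquad Z_i:=\sum_{j\in J_{S_i}}D_{S_i}(j)^q .
\]
Sums over $S$ below run over admissible sequences of a fixed length, so that $\sum_S\pi(S\mid\bTheta)\le1$.

The first lemma is deterministic. Its two predictors adapt standard tools of online learning: a Gaussian mixture \cite{kakade}, and matrix exponential weights \cite{tsuda} with a second-order correction \cite{prod}.

\begin{lemma}\label{lem:predict}
Fix $\ell$ and numbers $0\le\lambda_0,\dots,\lambda_{\ell-1}\le\lambda$. Let positive weights $\omega_S(j)$, $j\in J_S$, be given for all admissible $S$ of length less than $\ell$. For an admissible $S$ of length $\ell$ and a unit vector $\bv\in X\cap V_S^\perp$, put
\[
\mathcal L(S,\bv):=\prod_{i=0}^{\ell-1}
\frac{\omega_{S_i}(s_{i+1})}{\sum_{j\in J_{S_i}}\omega_{S_i}(j)\exp(-\lambda_i\langle\be_{S_i,j},\bv\rangle^2)}.
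\]
Let $R$ be either of the numbers
\begin{equation}\label{eq:regret}
\frac\kappa2+\frac4{\kappa^2}\sum_{i<\ell}\lambda_i^2\quad(\text{for any }\kappa>0\text{ with }\kappa\ge4\lambda),
\qquad\qquad 4\lambda\log m .
\end{equation}
There are numbers $\tilde\pi(S)\ge0$, depending measurably on the weights, such that $\sum_S\tilde\pi(S)\le1$ and $\tilde\pi(S)\ge e^{-R}\mathcal L(S,\bv)$ for all such $S$ and $\bv$.
\end{lemma}

\begin{proof}
For a symmetric operator $\bY$ on $X$, let $P_{S,\bY}$ be the probability distribution on $J_S$ proportional to $\omega_S(j)\exp(-\langle\be_{S,j},\bY\be_{S,j}\rangle)$. Write $\be_i:=\be_{S_i,s_{i+1}}$, and note that $\be_i\perp\bv$.

\emph{First bound.} Put $a_i:=2\lambda_i/\kappa\le1/2$ and
\[
\tilde\pi(S):=\E\prod_iP_{S_i,\,a_i\bw\bw^\T}(s_{i+1}),\qquad \bw\sim\mathcal N(0,\bI_X).
\]
Then $\sum_S\tilde\pi(S)\le1$. Let $\E'$ denote the expectation for $\bw\sim\mathcal N(\sqrt\kappa\,\bv,\bI_X)$. A change of measure and Jensen's inequality give
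\[
\log\tilde\pi(S)\ge-\kappa/2+\sum_i\E'\log P_{S_i,\,a_i\bw\bw^\T}(s_{i+1}).
\]
We have $\E'\langle\be_i,\bw\rangle^2=1$. For every unit vector $\be\in X$,
\[
\E'e^{-a_i\langle\be,\bw\rangle^2}
=(1+2a_i)^{-1/2}\exp\Big(-\frac{a_i\kappa\langle\be,\bv\rangle^2}{1+2a_i}\Big)
\le(1+2a_i)^{-1/2}e^{-\lambda_i\langle\be,\bv\rangle^2}.
\]
Applying Jensen's inequality to each normalizing sum, we obtain
\[
\log\tilde\pi(S)\ge\log\mathcal L(S,\bv)-\kappa/2-\sum_i\big(a_i-\tfrac12\log(1+2a_i)\big).
\]
The $i$-th term of the last sum is at most $a_i^2$, which gives the first bound.

\emph{Second bound.} Starting from $\bM_0:=0$, define along $S$
\begin{gather*}
\bZ_i:=\frac{e^{\bM_i}}{\tr e^{\bM_i}},\qquad
\bB_i:=\sum_jP_{S_i,2\lambda\bZ_i}(j)\,\be_{S_i,j}\be_{S_i,j}^\T,\\
\bG_i:=\bB_i-\be_i\be_i^\T,\qquad
\bM_{i+1}:=\bM_i+\tfrac12\bG_i-\tfrac14\bG_i^2 .
\end{gather*}
Since $\bZ_i$ depends only on $S_i$, the numbers $\tilde\pi(S):=\prod_iP_{S_i,2\lambda\bZ_i}(s_{i+1})$ have sum at most $1$. The function $\bY\mapsto\log P_{S_i,\bY}(s_{i+1})$ is concave, with gradient $\bG_i$ at $2\lambda\bZ_i$. Moreover, $\mathcal L(S,\bv)\le\prod_iP_{S_i,\lambda\bv\bv^\T}(s_{i+1})$. Hence
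\begin{equation}\label{eq:linearized}
\log\mathcal L(S,\bv)-\log\tilde\pi(S)\le\lambda\sum_i\big(\langle\bv,\bG_i\bv\rangle-2\tr(\bZ_i\bG_i)\big).
\end{equation}
We have $\|\bG_i\|\le1$, and $e^{x-x^2}\le1+x$ for $x\ge-1/2$. The Golden--Thompson inequality thus gives $\tr e^{\bM_{i+1}}\le\tr e^{\bM_i}\,(1+\frac12\tr(\bZ_i\bG_i))$. Since $\dim X\le m$, it follows that
\[
\langle\bv,\bM_\ell\bv\rangle\le\log\tr e^{\bM_\ell}\le\log m+\tfrac12\sum_i\tr(\bZ_i\bG_i).
\]
On the other hand, $\bG_i\bv=\bB_i\bv$ and $0\preceq\bB_i\preceq\bI$, so $\|\bG_i\bv\|^2\le\langle\bv,\bG_i\bv\rangle$. Therefore $\langle\bv,\bM_\ell\bv\rangle\ge\frac14\sum_i\langle\bv,\bG_i\bv\rangle$, and the sum in \eqref{eq:linearized} is at most $4\log m$.
\end{proof}

\begin{lemma}\label{lem:under}
Assume $q\le p$. Fix $\ell\le r$ and $j\le m$, and put
\[
\nu:=\nu_\ell,\qquad \lambda:=2q\eps,\qquad \lambda_i:=2q\eps\min(\nu,\nu_i)/\nu_i .
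\]
Let $\mathcal F_{\ell,j}$ be the event that the inequality in \eqref{eq:low} holds for all $i<\ell$ and all indices, but fails for the pair $(\ell,j)$. Then $\Prob(\mathcal F_{\ell,j})\le\exp(R-\eps^2\nu/4)$ for either value of $R$ in \eqref{eq:regret}.
\end{lemma}

\begin{proof}
We will use the following estimate. If $\boldsymbol\zeta\sim\mathcal N(0,\bC)$ with $\bC\preceq\bI$, then
\begin{equation}\label{eq:heat}
\E\|\by+\sqrt t\,\boldsymbol\zeta\|^q\le\big(\|\by\|^2+t(\tr\bC+q)\big)^{q/2}\qquad(t\ge0).
\end{equation}
Indeed, denote the left-hand side by $\varphi(t)$. The heat equation and H\"older's inequality give
\[
\varphi'(t)\le\tfrac q2(\tr\bC+q)\,\E\|\by+\sqrt t\,\boldsymbol\zeta\|^{q-2}\le\tfrac q2(\tr\bC+q)\,\varphi(t)^{1-2/q},
\]
so that $(\varphi^{2/q})'\le\tr\bC+q$.

Fix an admissible $S$ of length $\ell$ with $j\in J_S$. Put $\bv:=\be_{S,j}$, $\bN:=\bN_S$ and $\bg:=\bN\bTheta\bv$. Let $\Omega_S$ be the set of matrices $\bTheta$ for which the conditions defining $\mathcal F_{\ell,j}$ hold along $S$. Then
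\[
\Prob(\mathcal F_{\ell,j})=\sum_S\int_{\Omega_S}\pi(S\mid\bTheta)\,d\G ,
\]
and $\|\bg\|^2<(1-\eps)\nu$ on $\Omega_S$.

\emph{Change of measure.} The projector $\bN$ depends only on the restriction of $\bTheta$ to $V_S\subseteq\bv^\perp$. Under $\G$, conditionally on the restriction of $\bTheta$ to $\bv^\perp$ and on $(\bI-\bN)\bTheta\bv$, the vector $\bg$ is thus standard Gaussian in the range of $\bN$. The density
\[
\Lambda_S:=(1-\eps)^{-\nu/2}\exp\Big(-\frac{\eps\|\bg\|^2}{2(1-\eps)}\Big)
\]
multiplies the variance of $\bg$ by $1-\eps$ and leaves the rest unchanged. On $\Omega_S$,
\begin{equation}\label{eq:gain}
\log\Lambda_S\ge\tfrac\nu2\big(-\log(1-\eps)-\eps\big)\ge\eps^2\nu/4 .
\end{equation}
Let $\bxi\sim\mathcal N(0,\bI_k)$ be independent of $\bTheta$, and put
\[
\bTheta':=\bTheta+\sqrt\eps\,\bN\bxi\bv^\T .
\]
If $\bTheta$ has law $\Lambda_S\G$, then $\bTheta'$ has law $\G$.

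\emph{Effect of the noise on the pivots.} Denote by $D'$ the sketched norms for $\bTheta'$, and let $\bTheta\in\Omega_S$ and $i<\ell$. Since $\bTheta'=\bTheta$ on $V_S$, the projector $\bN_{S_i}$ is unchanged and $D'_{S_i}(s_{i+1})=D_{S_i}(s_{i+1})$. For $l\in J_{S_i}$ put $c:=\langle\be_{S_i,l},\bv\rangle$. The vector whose norm is $D_{S_i}(l)$ changes by $\sqrt\eps\,\rho_{S_i}(l)\,c\,\bN_{S_i}\bN\bxi$. The covariance of $\bN_{S_i}\bN\bxi$ is at most $\bI$ and has trace at most $\min(\nu,\nu_i)$. Using \eqref{eq:heat}, the bound $q\le\min(\nu,\nu_i)$, and $D_{S_i}(l)^2\ge\nu_i\rho_{S_i}(l)^2/2$, we get
\begin{equation}\label{eq:noise}
\E_{\bxi}D'_{S_i}(l)^q\le D_{S_i}(l)^q\Big(1+\frac{4\eps c^2\min(\nu,\nu_i)}{\nu_i}\Big)^{q/2}
\le D_{S_i}(l)^q\,e^{\lambda_ic^2}.
\end{equation}

\emph{Summation over $S$.} Apply Lemma~\ref{lem:predict} with the $q$-th powers of the sketched norms as weights. This defines $\tilde\pi(\,\cdot\mid\bTheta')$ and $\mathcal L(\,\cdot,\cdot\mid\bTheta')$ for almost every matrix $\bTheta'$. By \eqref{eq:noise}, the $i$-th denominator of $\mathcal L(S,\bv\mid\bTheta')$ has expectation at most $Z_i$, and the numerators are those of $\pi(S\mid\bTheta)$. By Jensen's inequality, for almost every $\bTheta\in\Omega_S$,
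\[
\E_{\bxi}\,\tilde\pi(S\mid\bTheta')\ge e^{-R}\exp\big(\E_{\bxi}\log\mathcal L(S,\bv\mid\bTheta')\big)\ge e^{-R}\pi(S\mid\bTheta).
\]
Together with \eqref{eq:gain}, this yields
\[
1\ge\sum_S\int\tilde\pi(S\mid\cdot\,)\,d\G
=\sum_S\int\Lambda_S(\bTheta)\,\E_{\bxi}\,\tilde\pi(S\mid\bTheta')\,d\G(\bTheta)
\ge e^{\eps^2\nu/4-R}\,\Prob(\mathcal F_{\ell,j}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:over}
Let $h(\bg,\by)$ be a mixture, with respect to a positive measure, of even log-concave functions on $\R^\nu\times\R^N$. Then
\[
\iint_{\|\bg\|^2>(1+\eps)\nu}h\,e^{-\|\bg\|^2/2}\,d\bg\,d\by
\le e^{-\eps^2\nu/8}\iint h\,e^{-\|\bg\|^2/2}\,d\bg\,d\by .
\]
\end{lemma}

\begin{proof}
By Tonelli's theorem we may assume that $h$ is even and log-concave, and that the right-hand side is finite. By Pr\'ekopa's theorem \cite{prekopa}, $\int h(\bg,\by)\,d\by$ is even and log-concave in $\bg$. It is therefore nonincreasing along every ray from the origin. Chebyshev's association inequality on each ray gives the claim with the factor $\Prob(\chi^2_\nu>(1+\eps)\nu)$, which is at most $e^{-\eps^2\nu/8}$.
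\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Fix $\ell\le r$ and $j$. Here $\nu_i=k-i$ and $\nu=k-\ell\ge p$. In Lemma~\ref{lem:under} we have
\[
\sum_{i<\ell}\lambda_i^2\le4q^2\eps^2\nu^2\sum_{t>\nu}t^{-2}\le4q^2\eps^2\nu .
\]
Take $\kappa:=\eps^2\nu/8$. Since $\eps^2\nu\ge128q$, we have $\kappa\ge4\lambda$, and the first value in \eqref{eq:regret} satisfies
\[
R\le\frac{\eps^2\nu}{16}+\frac{1024q^2}{\eps^2\nu}\le\frac{\eps^2\nu}8 .
\]
There are at most $m^2$ pairs $(\ell,j)$, so \eqref{eq:low} fails with probability at most $m^2e^{-\eps^2p/8}$.

For \eqref{eq:up}, fix an admissible $S$ of length $\ell$ with $j\in J_S$, and put $\bv:=\be_{S,j}$ and $\bN:=\bN_S$. Condition on $\bTheta\bP_{V_S}$ and $(\bI-\bN)\bTheta$. The map $\bG:=\bN\bTheta$ vanishes on $V_S$ and is standard Gaussian from $V_S^\perp$ to the range of $\bN$. For $i<\ell$, the range of $\bN_{S_i}$ contains that of $\bN$, so
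\[
D_{S_i}(l)^2=\|(\bN_{S_i}-\bN)\bTheta\bx_l\|^2+\|\bG\bx_l\|^2 .
\]
The first term is fixed by the conditioning. Thus the numerators of $\pi(S\mid\bTheta)$ are fixed, and each $Z_i$ is an even convex function of $\bG$. As $1/Z_i=\int_0^\infty e^{-tZ_i}\,dt$, the function $\pi(S\mid\bTheta)$ is a mixture of even log-concave functions of $\bG$. Apply Lemma~\ref{lem:over} with $\bg=\bG\bv$, including in $h$ the Gaussian density of the other entries of $\bG$. We obtain
\[
\int_{\|\bN\bTheta\bv\|^2>(1+\eps)\nu}\pi(S\mid\bTheta)\,d\G\le e^{-\eps^2\nu/8}\int\pi(S\mid\bTheta)\,d\G .
\]
Summing over $S$, $\ell$ and $j$ shows that \eqref{eq:up} fails with probability at most $m^2e^{-\eps^2p/8}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\bg_1,\dots,\bg_m\sim\mathcal N(0,\bI_n)$ and $c_{ji}\sim\mathcal N(0,1)$, and let $J$ be uniform on $\{r,\dots,m\}$, all independent. Put $\sigma_J:=2/\gamma$ and $\sigma_j:=1$ for $j\ne J$, and define
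\[
\bx_i:=M^2\bg_i\quad(i<r),\qquad
\bx_j:=\sigma_j\bg_j+M\sum_{i<r}c_{ji}\bg_i\quad(j\ge r).
\]
For large $n$, the Gram matrix of the vectors $\bg_j/\sqrt n$ has its spectrum in $[0.9,1.1]$ with probability at least $0.98$. For all large $M$, with probability at least $0.96$, every $\gamma$-weak greedy sequence must then start with a permutation of $1,\dots,r-1$ and continue with $J$. So the rule identifies $J$ with probability at least $0.6$.

Condition on $\bTheta$. We may assume that its rows are orthonormal, possibly after decreasing $k$. Put $\bH:=[\bTheta\bg_1,\dots,\bTheta\bg_{r-1}]$. Given $\bH$ and $J$, the vectors $\bTheta\bx_j$, $j\ge r$, are independent with laws $\mathcal N(0,\sigma_j^2\bI+M^2\bH\bH^\T)$. Consider the relative entropy of their joint law with respect to the law in which all $\sigma_j$ equal $1$. It is bounded uniformly in $M$ and $\bH$. As $M\to\infty$ only the kernel of $\bH^\T$ contributes, and the limit is at most $(k-r+1)_+\sigma_J^2/2$. Fano's inequality gives
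\[
0.6\log(m-r+1)\le\log2+2\gamma^{-2}(k-r+1)_+ .
\]
The result follows because $\log2\le0.1\log(m-r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recycled}]
The hypothesis implies $p\ge2q$. We may assume that $2m^2e^{-\eps^2p/8}<1$.

(a) Use Lemma~\ref{lem:under} with $R=8q\eps\log m\le\eps^2\nu/8$. It follows that \eqref{eq:low} fails with probability at most $m^2e^{-\eps^2p/8}$.

(b) Let $b=1$. Put $\psi(t):=\frac q2\log t$ for $t\ge q$, and extend $\psi$ to $[0,q]$ by its tangent at $q$, which has slope $1/2$. The function $f(\by):=\exp\psi(\|\by\|^2)$ is even and convex. Since $\psi(t)-t/2$ is concave and nonincreasing, $f(\by)e^{-\|\by\|^2/2}$ is log-concave.

Let $\hat\pi$ and $\hat Z_i$ be defined as $\pi$ and $Z_i$, with $D_S(l)^q$ replaced by $\rho_S(l)^qf(\bTheta\be_{S,l})$. Then $\sum_S\hat\pi(S\mid\bTheta)\le1$. Moreover $\hat\pi=\pi$ whenever \eqref{eq:low} holds along $S$, because $k/2\ge q$.

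Fix $S$ and $j\in J_S$, and put $\bv:=\be_{S,j}$ and $\be_i:=\be_{S_i,s_{i+1}}$. Up to a constant, the product of $\hat\pi(S\mid\bTheta)$ and the density of $\G$ equals $e^{-\|\bTheta\bv\|^2/2}$ times a mixture, over $t_i>0$, of the functions
\[
\exp\big(-\tfrac12\|\bTheta(\bI-\bP_{V_S}-\bv\bv^\T)\|_F^2\big)
\prod_if(\bTheta\be_i)\,e^{-\|\bTheta\be_i\|^2/2}\,e^{-t_i\hat Z_i(\bTheta)} .
\]
These functions are even and log-concave in $\bTheta$. Apply Lemma~\ref{lem:over} with $\bg=\bTheta\bv$, and sum over $S$, its length, and $j$. The probability that \eqref{eq:low} holds and \eqref{eq:up} fails is at most $m^2e^{-\eps^2p/8}$.

(c) For $b=1$ this follows from (b). In general, fix an admissible $S$ of length $\ell$ and let $W_i$ be the $i$-th factor of the product. The vectors $\bTheta\be_i$ are independent, and $\bN_{S_i}$ depends only on $\bTheta\be_0,\dots,\bTheta\be_{i-1}$. Hence the $W_i$ are independent, with laws $\chi^2_{\nu_i}/\nu_i$. For $t=\eps p/4$ we have $\E e^{t(W_i-1)}\le e^{2t^2/p}$, and so
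\[
\G\Big(\sum_iW_i>(1+\eps)\ell\Big)\le e^{-\ell\eps^2p/8}.
\]
A union bound over all $S$ and $\ell\ge1$ gives a probability at most $\sum_\ell(me^{-\eps^2p/8})^\ell\le m^2e^{-\eps^2p/8}$. The inequality between the arithmetic and geometric means concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:greedy}]
The conclusions of the relevant theorem fail with probability at most $2m^2e^{-L}=2\delta/3$. At each step, the probability that $D_{S_i}(s_{i+1})<e^{-\tau}\max_jD_{S_i}(j)$ is at most $me^{-\tau q}=me^{-L}$. So this occurs at some step with probability at most $\delta/3$. Outside these events, \eqref{eq:low} gives
\[
\gamma_{i+1}^2\ge e^{-2\tau}(1-\eps)\,\frac{\nu_i\,\rho_{S_i}(s_{i+1})^2}{D_{S_i}(s_{i+1})^2}.
\]
It remains to use \eqref{eq:up} or Theorem~\ref{thm:recycled}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:argmax}]
Let $k$ be large, and put $N:=k^7$, $\eta:=k^{-5}$ and $T:=k^3$. Take orthonormal vectors $\by,\bw,\bu_1,\dots,\bu_N$. The snapshots are the $N$ pairs $\bu_i\pm\eta\by$ and the vector $(\eta/k)\bw$. Put $\bt_i:=\bTheta\bu_i$. With probability tending to $1$:
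\begin{enumerate}
\item[(i)] $\|\bTheta\by\|^2$, $\|\bTheta\bw\|^2$ and all $\|\bt_i\|^2$ lie in $[k/2,2k]$;
\item[(ii)] every interval of length $6\eta k$ contains at most $T$ of the numbers $\|\bt_i\|^2$.
\end{enumerate}
For (ii), note that the density of $\chi^2_k$ is at most $k^{-1/2}$. An interval of length $12\eta k$ thus contains at most $12k^{5/2}$ of these numbers on average. A Chernoff bound and a union bound over a grid of such intervals covering $[k/2,2k]$ give the claim. We condition on all the norms, assume (i) and (ii), and relabel so that $\|\bt_1\|\ge\dots\ge\|\bt_N\|$. The directions of the $\bt_i$ remain independent and uniform.

\emph{Dynamics.} Suppose that the first $t$ pivots are $\bu_i+\sigma_i\eta\by$, with $i$ in a set $I_t$ of cardinality $t$. Put
\[
\by_t:=\by-\eta\sum_{i\in I_t}\sigma_i\bu_i,\qquad \kappa_t:=(1+t\eta^2)^{-1},\qquad \bg_t:=\bTheta\by_t .
\]
The residual of $\by$ is $\kappa_t\by_t$. The residuals of an unused pair are therefore $\bu_i\pm\eta\kappa_t\by_t$, and the remaining member of a used pair has residual $\pm2\eta\kappa_t\by_t$. The larger squared sketched norm in an unused pair is
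\begin{equation}\label{eq:score}
\|\bt_i\|^2+2\eta\kappa_t|\langle\bt_i,\bg_t\rangle|+\eta^2\kappa_t^2\|\bg_t\|^2\ge k/2 .
\end{equation}
If $t<N$ and $\|\bg_t\|^2\le4k$, the next pivot thus comes from an unused pair $i$, with $\sigma_i$ the sign of $\langle\bt_i,\bg_t\rangle$. Then $\bg_{t+1}=\bg_t-\eta\sigma_i\bt_i$ and
\begin{equation}\label{eq:drift}
\|\bg_{t+1}\|^2\le\|\bg_t\|^2-2\eta|\langle\bt_i,\bg_t\rangle|+2\eta^2k .
\end{equation}
Since $2N\eta^2k=2k^{-2}$, it follows by induction that $\|\bg_t\|^2\le4k$ for all $t\le N$, and that the first $N$ steps use each pair once.

\emph{Order of the pairs.} The middle term of \eqref{eq:score} is at most $6\eta k$, and the last term does not depend on $i$. By (ii), pair $i$ is used before pair $i'$ whenever $i'\ge i+T$. So the step $t(i)$ at which pair $i$ is used satisfies $|t(i)-i|<T$. In particular, for $i>T$ the first $i-T$ steps are unchanged if the pairs $i,\dots,N$ are deleted. Hence $\bg_{i-T}$ is a function of $\bTheta\by,\bt_1,\dots,\bt_{i-1}$. Given these vectors, the inequality
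\begin{equation}\label{eq:fresh}
|\langle\bt_i,\bg_{i-T}\rangle|\ge\|\bg_{i-T}\|/4
\end{equation}
has probability at least $2/3$. Indeed, $\sqrt k$ times a coordinate of a uniform unit vector has density at most $(2\pi)^{-1/2}$. By Azuma's inequality, \eqref{eq:fresh} holds for at least $N/2$ indices with probability tending to $1$. We assume this from now on.

\emph{Collapse of the sketched residual.} Put $\alpha:=k^{-1/2}/4$, and suppose that $\|\bg_t\|\ge\alpha$ for all $t\le N$. We have $\|\bg_{t(i)-1}-\bg_{i-T}\|\le2T\eta\sqrt{2k}$. So \eqref{eq:fresh} implies
\[
|\langle\bt_i,\bg_{t(i)-1}\rangle|\ge\alpha/4-4T\eta k\ge\alpha/8 .
\]
Summing \eqref{eq:drift} gives $\|\bg_N\|^2\le4k-\eta N\alpha/8=4k-k^{3/2}/32<0$, which is impossible. Thus $\|\bg_t\|<\alpha$ for some $t$, and \eqref{eq:drift} yields
\[
\|\bg_N\|^2\le\alpha^2+2k^{-2}<1/(8k).
\]
At step $N+1$, the remaining members of the pairs have sketched norm less than $\eta/\sqrt{2k}$. The vector $(\eta/k)\bw$ has sketched norm at least $\eta/\sqrt{2k}$, so it is selected. Its exact residual is $\eta/k$, while the others have exact residual $2\eta\sqrt{\kappa_N}\ge\eta$.
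\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Extend each $\log\Delta_{S,j}$ from the set where $\bar\bTheta$ is an $\eps$-embedding for $Y_{S,j}$ to a function $h_{S,j}$ on $\R^{k\times n}$ with Lipschitz constant $K/\sqrt k$. The algorithm with weights $e^{qh_{S,j}}$ has the same transition probabilities as the original one until the first failure of the embedding property. It is therefore enough to consider this modified algorithm. Let $\Prob$ be the joint law of its output $S$ and $\bTheta$, and let $\pi(S\mid\bTheta)$ be the conditional law of $S$. Put
\[
F(S,\bTheta):=\max_{i,j}\ \max_{\bz\in Y_{S_i,j},\,\|\bz\|=1}\big|\|\bTheta\bz\|-\sqrt k\big| ,
\]
where the maximum over an empty set is $0$. We must show that $F\le\eps\sqrt k/3$ with probability at least $1-\delta$. For fixed $S$, the function $F$ is $1$-Lipschitz. The standard bounds for the extreme singular values of a Gaussian matrix \cite{davidson} give
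\[
\int F(S,\cdot)\,d\G\le F_0:=C(\sqrt d+\sqrt{\log m}).
\]

For almost every $\bTheta$,
\[
\bM:=\nabla_{\bTheta}\log\pi(S\mid\bTheta)
=q\sum_i\big(\nabla h_{S_i,s_{i+1}}-\E[\nabla h_{S_i,s_{i+1}}\mid S_i,\bTheta]\big).
\]
Given $\bTheta$, this is a sum of at most $r$ martingale differences of Frobenius norm at most $2qK/\sqrt k$. Put $\sigma^2:=4rq^2K^2/k$. Pinelis' inequality \cite[Theorem 3.5]{pinelis} gives $\Prob(\|\bM\|_F\ge t)\le2e^{-t^2/(2\sigma^2)}$, whence $\E\exp(\|\bM\|_F^2/(4\sigma^2))\le3$.

For $\lambda\ge0$, let $\Prob_\lambda$ be the probability measure proportional to $e^{\lambda F}\Prob$, and put $x:=\E_\lambda F$. As $F\ge0$, the relative entropy of $\Prob_\lambda$ with respect to $\Prob$ is at most $\lambda x$. The variational formula for the entropy then gives
\[
\E_\lambda\|\bM\|_F^2\le4\sigma^2(\lambda x+2).
\]
Next, if $e^U\G$ is a probability measure with $U$ Lipschitz, and $F$ is $1$-Lipschitz, then Talagrand's transport inequality and the Gaussian logarithmic Sobolev inequality \cite{ledoux} give
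\[
\int Fe^U\,d\G\le\int F\,d\G+\Big(\int\|\nabla U\|_F^2\,e^U\,d\G\Big)^{1/2}.
\]
We apply this to the law of $\bTheta$ given $S$ under $\Prob_\lambda$, for which $\nabla U=\bM+\lambda\nabla F$. Averaging over $S$, we obtain
\[
x\le F_0+\lambda+2\sigma\sqrt{\lambda x+2}\le F_0+\lambda+x/2+2\sigma^2\lambda+3\sigma .
\]
Since $x$ is the derivative of $\log\E e^{\lambda F}$, integration gives $\log\E e^{\lambda F}\le(2F_0+6\sigma)\lambda+(1+2\sigma^2)\lambda^2$. So with probability at least $1-\delta$,
\[
F\le2F_0+6\sigma+2\sqrt{(1+2\sigma^2)\log(1/\delta)} .
\]
The right-hand side is at most $\eps\sqrt k/3$ under the hypothesis on $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rb}]
Put $\eps:=1/(2a)$. Fix $S$ and $j$, and write $V:=V_S$ and $\bA:=\bA(\mu^j)$. Let $\bar\bTheta$ and $\bar\bTheta'$ be $\eps$-embeddings for $Y_{S,j}$, let $\bz$ and $\bz'$ be the corresponding residuals, and put $t:=\|\bar\bTheta-\bar\bTheta'\|_F$. Note that $\|\bz'\|\le\sqrt2\,\|\bar\bTheta'\bz'\|$.

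For the minimal residual projection,
\[
\|\bar\bTheta\bz\|\le\|\bar\bTheta\bz'\|\le(1+\sqrt2\,t)\|\bar\bTheta'\bz'\| .
\]
For the Galerkin projection, every $\by\in\bA V$ satisfies, with $\bw:=\bP_V\by$,
\[
\langle\bar\bTheta\by,\bar\bTheta\bw\rangle\ge\|\bw\|^2-\eps\|\by\|\|\bw\|\ge\frac{\|\by\|\|\bw\|}{2a}.
\]
In particular, the projection is well defined. Take $\by:=\bz-\bz'$. The two orthogonality conditions give
\[
\langle\bar\bTheta\by,\bar\bTheta\bw\rangle
=\langle\bar\bTheta'\bz',\bar\bTheta'\bw\rangle-\langle\bar\bTheta\bz',\bar\bTheta\bw\rangle
\le\sqrt6\,t\,\|\bz'\|\|\bw\| .
\]
Thus $\|\by\|\le2\sqrt6\,at\|\bz'\|$, and
\[
\|\bar\bTheta\bz\|\le\|\bar\bTheta'\bz'\|+t\|\bz'\|+\sqrt{3/2}\,\|\by\|\le(1+10at)\|\bar\bTheta'\bz'\| .
\]
In both cases the residual vanishes exactly when $j\notin J_S$, and by symmetry \eqref{eq:lip} holds with $K=10a$. Apply Theorem~\ref{thm:adaptive} with $d=2r+1$ and failure probability $\delta/2$. Finally, the probability that some selected indicator is less than $1/e$ times the largest one is at most $rme^{-q}\le\delta/2$.
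\end{proof}

\end{document}
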